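\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{automata}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\newtheorem*{question}{Question}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\qm}{\mathord{?}}
\newcommand{\fm}{\mathord{!}}

\title{Resolving Nondeterminism with Randomness\\ Is Highly Undecidable}
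\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automaton over infinite words is stochastically resolvable if a randomised policy, which sees only the prefix read so far, builds an accepting run with probability~1 on every word of its language. Henzinger, Prakash, and Thejaswini introduced this relaxation of history-determinism for policies with finite memory. They asked whether it is decidable, and whether the exact probabilities used by a policy matter.

We determine the exact complexity of resolvability for B\"uchi, coB\"uchi, and parity automata. For memoryless and for finite-memory policies, it is $\Sigma^0_2$-complete. The probabilities matter: the values that work for a single choice can form any effective $F_\sigma$ set. For policies with unbounded memory, the problem stays $\Sigma^0_2$-complete for B\"uchi automata, but it is $\Sigma^1_1$-complete for coB\"uchi and parity automata. The upper bound rests on a compactness theorem for almost-sure policies. The lower bound gives a coB\"uchi automaton that can be resolved almost surely, but not by any computable, or even hyperarithmetical, policy. Consequently, Church's synthesis problem, which is decidable and has finite-state solutions by the B\"uchi--Landweber theorem, becomes $\Sigma^1_1$-complete when the system may toss coins and must succeed almost surely on each input.
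\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Nondeterministic automata are concise specifications, but a controller or a monitor cannot wait for the end of an infinite input before it picks a run. History-deterministic (HD) automata~\cite{HP06} are those in which it does not have to. They are defined by a game in which Adam supplies letters and Eve answers with transitions, and Eve must produce an accepting run whenever Adam's word is in the language. This is an instance of Church's synthesis problem. The theorem of B\"uchi and Landweber~\cite{BL69} therefore gives two guarantees: the winner can be computed, and Eve needs only finite memory.

Henzinger, Prakash, and Thejaswini~\cite{HPT25} proposed to let Eve toss coins and to make Adam fix his word in advance. They call an automaton \emph{stochastically resolvable} (SR) if some randomised finite-memory policy, a \emph{resolver}, accepts each word of the language with probability~1. It is \emph{memoryless stochastically resolvable} (MR) if no memory is needed. These automata compose with Markov decision processes, and can be exponentially smaller than HD automata. Their paper settles the complexity of recognising the two classes for safety, reachability, and weak automata, and shows that checking a \emph{given} resolver is undecidable for B\"uchi and coB\"uchi automata. It leaves open whether the \emph{existence} of a resolver is decidable, and suggests that it might be. It also asks whether resolvers are indifferent to their exact probabilities.

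\paragraph*{Resolvers with unbounded memory}
For HD automata, the restriction to finite memory costs nothing. With randomness it does. Consider the automaton in Figure~\ref{fig:example}, which is adapted from a standard concurrent game~\cite{dAH00}. It accepts every word, since a run can move to $r$ before each $a$ and to $h$ before each $b$. Eve can resolve it by moving to $r$ with probability $2^{-k}$, where $k$ counts the letters $b$ read so far in $h$ or $r$. By the Borel--Cantelli lemmas, she almost surely sees priority~3 finitely often and priority~2 infinitely often.

Finite memory does not suffice here. A resolver has to keep visiting $r$ on the suffix $a^\omega$. With finite memory, it does so within a bounded time with probability bounded away from~0. A uniformly random input then produces priority~3 infinitely often, almost surely, and so some fixed word defeats the resolver.

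\begin{figure}[ht]
\centering
\begin{tikzpicture}[every state/.style={minimum size=20pt,inner sep=0pt}]
\node[state] (q) at (0,0) {$q$};
\node[state] (h) at (-3.2,0) {$h$};
\node[state] (r) at (3.2,0) {$r$};
\path[-stealth]
(0,-0.9) edge (q)
(q) edge[bend right=20] node[above] {$a,b:1$} (h)
(q) edge[bend left=20] node[above] {$a,b:1$} (r)
(h) edge[bend right=20] node[below] {$a:1,\ \ b:2$} (q)
(r) edge[bend left=20] node[below] {$a:2,\ \ b:3$} (q);
\end{tikzpicture}
\caption{A parity automaton that can be resolved almost surely, but not with finite memory.}
\label{fig:example}
\end{figure}

We therefore also study automata that have an almost-sure resolver of any kind, and call them \emph{generally resolvable} (GR). Recognising them is the randomised form of Church's problem.

\paragraph*{Our results}
We determine the complexity of recognising all three classes; see Table~\ref{table:results}.

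In Section~\ref{sec:finite}, we show that \emph{checking MR and checking SR are $\Sigma^0_2$-complete} (Theorem~\ref{thm:finite}). The same construction shows that positive resolvability of automata over finite words is undecidable (Corollary~\ref{cor:positive}), which was left open by Paul, Purser, Schewe, Tang, Totzke, and Yen~\cite{PPSTTY25}. We also characterise the sets of probabilities that memoryless resolvers can use for one choice (Theorem~\ref{thm:bias}).

Section~\ref{sec:general} contains our main result: \emph{checking GR is $\Sigma^1_1$-complete, already for coB\"uchi automata that accept every word} (Theorem~\ref{thm:general}). The problem thus lies above the whole arithmetical hierarchy. Moreover, \emph{some GR coB\"uchi automaton has no hyperarithmetical almost-sure resolver} (Theorem~\ref{thm:hyp}), so no probabilistic Turing machine resolves it. The upper bound also needs an argument, because the definition of GR quantifies over resolvers and then over infinite words, which gives only $\Sigma^1_2$. We remove the second quantifier with a \emph{compactness theorem} (Theorem~\ref{thm:compact}): if there is an almost-sure resolver, then there is one whose correctness is witnessed by numerical bounds that hold uniformly over all words.

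\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|c|}
\hline
 & B\"uchi & coB\"uchi & Parity\\
\hline\hline
Checking MR (Theorem~\ref{thm:finite}) & $\Sigma^0_2$-complete & $\Sigma^0_2$-complete & $\Sigma^0_2$-complete\\
\hline
Checking SR (Theorem~\ref{thm:finite}) & $\Sigma^0_2$-complete & $\Sigma^0_2$-complete & $\Sigma^0_2$-complete\\
\hline
Checking GR (Theorem~\ref{thm:general}) & $\Sigma^0_2$-complete & $\Sigma^1_1$-complete & $\Sigma^1_1$-complete\\
\hline
\end{tabular}
\caption{The complexity of resolvability. The first two rows are open in~\cite{HPT25}.}
\label{table:results}
\end{table}

Several of our tools have earlier sources. The simulation of a coin by two hidden choices is taken from Chatterjee, Doyen, Gimbert, and Henzinger~\cite{CDGH15}. With it, undecidability alone is a short step from known results on probabilistic automata~\cite{BGB12,GO10,HPT25}. The level $\Sigma^0_2$ matches the emptiness problem for probabilistic B\"uchi automata, classified by Chadha, Sistla, and Viswanathan~\cite{CSV11}, and we use a version of their criterion. Checking counter machines by comparing small probabilities goes back to Freivalds~\cite{Fre81} and to Condon and Lipton~\cite{CL89}. The main new ideas are the encoding of trees and the compactness theorem in Section~\ref{sec:general}.

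\section{Automata and resolution of nondeterminism}\label{sec:prelims}

\subsection{Automata}

A \emph{parity automaton} $\Ac=(Q,\Sigma,\Delta,q_0)$ has transitions $p\xrightarrow{a:c}q$ labelled by a letter $a$ and a priority $c\in\Nb$. Each state has at least one transition on each letter. A run is \emph{accepting} if the largest priority that it sees infinitely often is even, and $\Lc(\Ac)$ is the set of words with an accepting run. B\"uchi automata use the priorities 1 and 2, and coB\"uchi automata use 0 and 1. We call $\Ac$ \emph{universal} if $\Lc(\Ac)=\Sigma^\omega$.

\paragraph*{Degrees of undecidability}
A problem is in $\Sigma^0_2$ if it has the form $\exists n\,\forall m\,R$ with $R$ decidable. It is in $\Sigma^1_1$ if it has the form $\exists g\in\Nb^\Nb\,\varphi$ with $\varphi$ arithmetical. The hyperarithmetical sets include the computable ones and are closed under arithmetical definitions. We use three classical facts~\cite{Rog67}.
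\begin{enumerate}
\item Deciding whether a computably enumerable (c.e.) set is finite is $\Sigma^0_2$-complete.
\item There is a uniformly computable sequence of trees $T_n\subseteq\Nb^*$ such that the set of $n$ for which $T_n$ has an infinite branch is $\Sigma^1_1$-complete.
\item Some computable tree has an infinite branch but no hyperarithmetical one.
\end{enumerate}
We also use Tarski's decision procedure for the real field, the Borel--Cantelli lemmas, L\'evy's zero--one law, and Fatou's inequality $\Pr[\limsup_n E_n]\geq\limsup_n\Pr[E_n]$.

\subsection{Resolution of nondeterminism}

A \emph{resolver} $\sigma$ maps a finite run and a letter to a probability distribution on the transitions that can extend the run. It is \emph{almost-sure} if, on every word of $\Lc(\Ac)$, the run that it builds is accepting with probability~1. It has \emph{finite memory} if it depends only on the current state, the letter, and the state of a finite deterministic automaton that reads the run. It is \emph{memoryless} if it depends only on the current state and the letter. An automaton is GR, SR, or MR if it has an almost-sure resolver that is arbitrary, finite-memory, or memoryless, respectively.

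We allow Eve to use private random variables. This adds no power, because the resolver that picks each transition with its conditional probability given the run so far induces the same distribution on every word. When we speak of the computability of a resolver, we identify it with a table of rational approximations to its probabilities.

A resolver is \emph{winning} if it builds an accepting run almost surely on \emph{every} word.

\begin{observation}\label{obs:product}
From a parity automaton $\Ac$ one can compute a parity automaton $\Bc$ whose runs correspond one-to-one to those of $\Ac$, such that a resolver is almost-sure for $\Ac$ if and only if it is winning for $\Bc$.
\end{observation}
\begin{proof}
The runs of $\Ac$ that are accepting or that read a word outside $\Lc(\Ac)$ form an $\omega$-regular language over $\Delta$. Take the product of $\Ac$ with a deterministic parity automaton for this language, and use the priorities of the latter.
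\end{proof}

\subsection{Chance and certificates}

Our lower bounds are easier to describe in a model with random transitions. A \emph{chance automaton} has, for each state and letter, a finite nonempty set of \emph{moves}. A move is a rational distribution on \emph{outcomes}, which are pairs of a priority and a state. Eve picks a move, chance picks the outcome, and Eve sees it. Runs consist of moves and outcomes of positive probability. Languages and resolvers are defined as before.

\begin{lemma}\label{lem:chance}
From a B\"uchi (resp.\ coB\"uchi) chance automaton $\Cc$ one can compute an ordinary B\"uchi (resp.\ coB\"uchi) automaton $\Ac$, which is universal if $\Cc$ is, with the following property. Let $\lambda\in[0,1]$. Then $\Cc$ has a resolver that accepts each word of $\Lc(\Cc)$ with probability at least $\lambda$ if and only if $\Ac$ has such a resolver for $\Lc(\Ac)$. Both translations preserve memorylessness, and the resolver for $\Cc$ is arithmetical in the one for $\Ac$.
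\end{lemma}
\begin{proof}
We follow the idea of~\cite{CDGH15}. Let $D$ be a common denominator of all probabilities. For each move $m$, fix a map $\varphi_m$ from $\Zb_D$ to outcomes that sends the uniform distribution to $m$. The alphabet of $\Ac$ is $\Sigma\uplus\Zb_D$. From a state $q$ of $\Cc$ on $a\in\Sigma$, it may go with the lowest priority to any state $(m,i)$, where $m$ is a move for $q$ and $a$, and $i\in\Zb_D$. From $(m,i)$ on $j\in\Zb_D$, it follows the outcome $\varphi_m(i+j)$. All other letters lead to an accepting sink. Thus every run on a word outside $(\Sigma\,\Zb_D)^\omega$ is accepting, and $a_0j_0a_1j_1\cdots\in\Lc(\Ac)$ if and only if $a_0a_1\cdots\in\Lc(\Cc)$.

Given a resolver for $\Cc$, Eve picks $m$ as it does and picks $i$ uniformly. The outcome then has distribution $m$, whatever $j$ is.

Conversely, run a resolver $\sigma$ for $\Ac$ on $a_0j_0a_1j_1\cdots$, with the $j_t$ independent and uniform. Given the past and $(m,i)$, the outcome again has distribution $m$. So the moves and outcomes are distributed as under a resolver for $\Cc$, namely the one that plays each move with its conditional probability given the earlier moves and outcomes. Its acceptance probability on $a_0a_1\cdots$ is the average of those of $\sigma$ on the words $a_0j_0a_1j_1\cdots$. It is arithmetical in $\sigma$. If $\sigma$ is memoryless, then so is this resolver, and both give each move the same probability.
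\end{proof}

\paragraph*{Series}
A \emph{series} is a function from finite words to $\mathbb{Q}_{\geq0}$ computed by a finite automaton with nonnegative rational weights. The value of a word is the sum, over all paths, of the product of the initial, transition, and final weights. Series are effectively closed under sum, pointwise product, and restriction to regular languages.

For $U\subseteq\Nb^k$ and $z\in\Nb^k$, let $\depth_U(z)\in\Nb\cup\{\infty\}$ be the $\ell_1$-distance from $z$ to $\Nb^k\setminus U$. It is $0$ exactly when $z\notin U$. We write $\langle z\rangle$ for the word $1^{z_1}2^{z_2}\cdots k^{z_k}$. The next lemma lets Adam make a series small by certifying that a point lies deep inside a c.e.\ set.

\begin{lemma}\label{lem:cert}
From a c.e.\ set $U\subseteq\Nb^k$ one can compute an alphabet $\Gamma$ and a strictly positive series $e$ over $\{1,\dots,k\}\uplus\Gamma$ such that, for all $z\in\Nb^k$:
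\begin{enumerate}
\item $e(\langle z\rangle\gamma)\geq 2^{-\depth_U(z)}$ for every $\gamma\in\Gamma^*$;
\item for every natural number $r\leq\depth_U(z)$, some $\gamma\in\Gamma^*$ gives $e(\langle z\rangle\gamma)=2^{-r}$.
\end{enumerate}
On words that are not of the form $\langle z\rangle\gamma$, the value of $e$ is $1$.
\end{lemma}
\begin{proof}[Proof sketch]
The word $\gamma$ is a claimed computation of a counter program that verifies $\depth_U(z)\geq r$ for $r=1,2,\dots$ in turn. Each verification halves the value, and each unit of error in a counter at least doubles it. Beyond the true depth, every further verification costs a unit of error. The full proof is in Appendix~\ref{app:prelims}.
\end{proof}

\paragraph*{Gadgets and rounds}
Let $f$ be a series and $\#$ a new letter. For every small enough rational $\kappa>0$, there is a finite probabilistic automaton, the \emph{$f$-gadget}, that reads $u\#$ and \emph{fires} on $\#$ with probability $\kappa^{|u|+1}f(u)$. To obtain it, give $f$ a single fresh initial state of weight~1, multiply all transition and final weights by $\kappa$, and send the missing probability to a dead state. The final weights are the firing probabilities.

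Our automata read their input in \emph{rounds} $u\#$. A fair coin, tossed together with the first transition of the round, selects one of two components. The automaton runs that component up to $\#$ and then starts a new round. The \emph{scale} of the round is
\[ s(u)=\tfrac12\,\kappa^{|u|+1}. \]
If one component is the $f$-gadget, then it fires with overall probability $s(u)f(u)$.

Our coB\"uchi automata have an accepting sink $\top$, and have priority~1 only on $\#$. A round is \emph{bad} if it ends with priority~1, and \emph{absorbing} if it enters $\top$. The Borel--Cantelli lemmas give the following.

\begin{observation}\label{obs:rounds}
Suppose that, until $\top$ is reached, the rounds are independent trials, the $t$-th being absorbing with probability $\alpha_t$ and bad with probability $\beta_t$. The run is rejecting with probability $0$ if $\sum_t\beta_t<\infty$, and with probability $\prod_t(1-\alpha_t)$ otherwise. In particular, it is almost surely accepting if $\sum_t\beta_t<\infty$ or $\sum_t\alpha_t=\infty$.
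\end{observation}

\section{Resolvers with finite memory}\label{sec:finite}

In this section we answer the two questions of~\cite{HPT25} about SR and MR automata.

\begin{theorem}\label{thm:finite}
For each of B\"uchi, coB\"uchi, and parity automata, checking SR and checking MR are $\Sigma^0_2$-complete. Hardness holds even under the promise that one of the following is true:
\begin{enumerate}
\item choosing transitions uniformly at random is an almost-sure resolver;
\item for every resolver and every $\varepsilon>0$, some word of the language is accepted with probability at most $\varepsilon$.
\end{enumerate}
\end{theorem}

A set $F\subseteq[0,1]$ is an \emph{effective $F_\sigma$ set} if $F=[0,1]\setminus\bigcap_r O_r$, where the $O_r$ are uniformly c.e.\ unions of rational open intervals. Examples are $\{1/\pi\}$ and $\mathbb{Q}\cap[0,1]$.

\begin{theorem}\label{thm:bias}
For an automaton $\Ac$ and a set $H$ of transitions from one state on one letter, let $F(\Ac,H)$ be the set of probabilities that the memoryless almost-sure resolvers of $\Ac$ give to $H$. The sets $F(\Ac,H)$ are exactly the effective $F_\sigma$ subsets of $[0,1]$. Each of them is obtained with a B\"uchi automaton and with a coB\"uchi automaton.
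\end{theorem}

The computable reals can be covered by a c.e.\ family of open intervals of total length less than~1. Taking $F$ to be the rest of $[0,1]$, we get an MR automaton in which every memoryless almost-sure resolver uses a noncomputable probability. We prove Theorem~\ref{thm:bias} in Appendix~\ref{app:finite}, using the two constructions below.

\subsection{The lower bound}

Let $f$ be a strictly positive series. We define two chance automata in which Eve has no choices. Both are variants of automata in~\cite{GO10,HPT25}. In each round, the coin selects either the $f$-gadget or the gadget for the constant series~1.

In the coB\"uchi automaton $\Cc_f$, the round is bad if the $1$-gadget fires, and absorbing if the $f$-gadget fires. Since $f>0$, this automaton is universal.

The B\"uchi automaton $\Bc_f$ has two modes, \emph{high} and \emph{low}, and starts in the high mode. In the high mode it runs only the $1$-gadget, whose firing makes the mode low. In the low mode it runs only the $f$-gadget, whose firing makes the mode high. If the coin selects the other gadget, the automaton idles for the round. An extra letter $\$$ leads from every state to the initial state, with priority~2 if the mode was high. All other transitions have priority~1. A run can always stay high, so $\Lc(\Bc_f)$ consists of the words with infinitely many letters $\$$.

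\begin{lemma}\label{lem:inf}
If $\inf_u f(u)>0$, then $\Bc_f$ and $\Cc_f$ accept every word of their languages almost surely. If $\inf_u f(u)=0$, then for every $\varepsilon>0$ each of them accepts some word of its language with probability at most $\varepsilon$.
\end{lemma}
\begin{proof}
In $\Cc_f$, a round $u\#$ has $\beta=s(u)$ and $\alpha=s(u)f(u)$. If $\inf f>0$, then Observation~\ref{obs:rounds} gives almost-sure acceptance. Otherwise, for $j\geq1$ pick $u_j$ with $f(u_j)\leq\varepsilon2^{-j-1}$, and repeat the round $u_j\#$ exactly $\lceil 1/s(u_j)\rceil$ times. Then $\sum_t\beta_t=\infty$ and $\sum_t\alpha_t\leq\varepsilon$.

In $\Bc_f$, a round $u\#$ changes the probability $x$ of the high mode to
\[ x\,(1-s(u))+(1-x)\,s(u)f(u). \]
This map is nondecreasing in $x$, and its iterates converge to $f(u)/(1+f(u))$. If $f\geq\lambda>0$, it preserves the inequality $x\geq\lambda/(1+\lambda)$. So the letters $\$$ have priority~2 independently, each with probability at least $\lambda/(1+\lambda)$. If $\inf f=0$, pick $u_j$ and $N_j$ such that $x<2^{-j}$ after $(u_j\#)^{N_j}$. The word $(u_1\#)^{N_1}\$(u_2\#)^{N_2}\$\cdots$ is then accepted with probability~0.
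\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:finite}]
Given a c.e.\ set $V$, let $U=\{z\in\Nb : |V|>z\}$, and let $e$ be the series of Lemma~\ref{lem:cert}. If $V$ is finite, then all depths are at most $|V|$, so $\inf e>0$. If $V$ is infinite, then all depths are infinite, so $\inf e=0$. Apply Lemma~\ref{lem:inf} to $\Bc_e$ and $\Cc_e$, and then apply Lemma~\ref{lem:chance}. As there is only one move for each state and letter, the resolver obtained when $V$ is finite is the uniform one.
\end{proof}

A nondeterministic automaton over finite words is \emph{positively resolvable}~\cite{PPSTTY25} if, for some $\lambda>0$, a memoryless resolver accepts each word of its language with probability at least $\lambda$.

\begin{corollary}\label{cor:positive}
Positive resolvability is undecidable.
\end{corollary}
\begin{proof}
Remove $\$$ from $\Bc_e$, and accept a finite word if the run ends in the high mode. Every word has an accepting run. By the proof of Lemma~\ref{lem:inf}, the acceptance probabilities are bounded away from $0$ if and only if $\inf e>0$. The proof of Lemma~\ref{lem:chance} applies to finite words if we make the sink and the states $(m,i)$ accepting.
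\end{proof}

\subsection{The upper bound}

Let $\Pc$ be a finite probabilistic parity automaton in which every state is reachable with positive probability. An \emph{$\varepsilon$-trap} is a triple $(c,S,u)$ of an odd priority, a nonempty set of states, and a finite word, with the following property. From every state of $S$, with probability greater than $1-\varepsilon$, the run on $u$ ends in $S$ and its largest priority is $c$. The next lemma is a parity version of the criterion of~\cite{CSV11}, and is proved in Appendix~\ref{app:finite}.

\begin{lemma}\label{lem:trap}
The automaton $\Pc$ accepts every word almost surely if and only if, for some $\varepsilon>0$, it has no $\varepsilon$-trap.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:finite}]
The \emph{shape} of a finite-memory resolver consists of its memory automaton and the supports of its distributions. Fix a shape. A vector of probabilities for it turns the automaton $\Bc$ of Observation~\ref{obs:product} into a finite probabilistic automaton, whose reachable part depends only on the shape.

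Let $Y_{N,\ell}$ be the set of vectors whose entries on the supports are at least $1/N$, and for which no $(1/N)$-trap has a word of length at most $\ell$. These sets are compact and semialgebraic, and they decrease with $\ell$. By Lemma~\ref{lem:trap}, the almost-sure resolvers of this shape form the set $\bigcup_N\bigcap_\ell Y_{N,\ell}$. By compactness, $\Ac$ is SR if and only if there are a shape and an $N$ such that $Y_{N,\ell}\neq\emptyset$ for all $\ell$. The last test is decidable by Tarski's theorem. For MR, we use only memoryless shapes.
\end{proof}

\section{Resolvers with unbounded memory}\label{sec:general}

We now remove the bound on memory.

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item Checking GR is $\Sigma^1_1$-complete for coB\"uchi automata and for parity automata. It is $\Sigma^1_1$-hard already for universal coB\"uchi automata.
\item Checking GR is $\Sigma^0_2$-complete for B\"uchi automata.
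\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hyp}
There is a universal coB\"uchi automaton that has an almost-sure resolver, but no hyperarithmetical almost-sure resolver.
\end{theorem}

In the \emph{randomised Church problem}, we are given an $\omega$-regular specification $R\subseteq(I\times O)^\omega$. We ask for a randomised operator that produces each output letter from the input and output so far, and that satisfies $R$ with probability~1 on every input in $I^\omega$.

\begin{corollary}\label{cor:church}
The randomised Church problem is $\Sigma^1_1$-complete, already for specifications given by deterministic coB\"uchi automata. Some solvable instance has no hyperarithmetical solution.
\end{corollary}
\begin{proof}
A solution is a winning resolver for the automaton that guesses the output and runs a deterministic automaton for $R$. Conversely, given a universal coB\"uchi automaton, take its transitions as outputs, and require that they form an accepting run on the input. The claims now follow from Theorems~\ref{thm:general} and~\ref{thm:hyp}, and from Theorem~\ref{thm:compact} below, which places the existence of a winning resolver in $\Sigma^1_1$.
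\end{proof}

We treat the three acceptance conditions in turn.

\subsection{CoB\"uchi automata}\label{sec:cobuchi}

Let $T\subseteq\Nb^*$ be a nonempty computable tree. We build a coB\"uchi chance automaton $\Cc_T$ that is GR if and only if $T$ has an infinite branch.

Each round is a game of timing. Adam announces nodes, walking from a leaf towards the root, and stops when he likes. Eve secretly signals at one of the announcements. The round can be bad if Adam stops exactly at her signal, and absorbing if he goes past it. Adam does not see the signal, but he knows its distribution. If all branches are finite, he can start below Eve and stop where her signals first become likely. An infinite branch lets her retreat downwards for ever, at a pace that he cannot predict.

\paragraph*{The tree}
We may assume that $T$ is \emph{upward closed}, that is, increasing the entries of a node gives a node. Indeed, the upward closure of $T$ is a computable tree. By K\"onig's lemma, every infinite branch of the closure dominates an infinite branch of $T$, and the leftmost such branch is arithmetical in the given one.

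Let $X=\{vb : v\in T,\ b\in\Nb\}$. For $x=vb$, we call $v$ the \emph{parent} of $x$, call $x$ a \emph{child} of $v$, and write $\last(x)=b$. The elements of $X\setminus T$ are called \emph{leaves}. Choose, computably, pairwise disjoint and nonadjacent intervals $I_x\subseteq\Nb$ for $x\in X$, each with $2\last(x)+1$ elements, such that membership in their union is decidable. The numbers in $I_x$ have \emph{label} $x$, and other numbers have no label.

\paragraph*{Legal rounds}
A word is \emph{well formed} if it has the form
\[ u=0^{z_1}\,\qm\;0^{z_2}\,\qm\;\cdots\;0^{z_{m-1}}\,\qm\;0^{z_m}\circ\gamma,\qquad m\geq1,\quad \circ\in\{\qm,\fm\},\quad\gamma\in\Gamma^*. \]
The alphabet $\Gamma$ is fixed below. The occurrences of $\qm$ and $\fm$ are the \emph{queries}. The $j$-th query has the label $x_j$ of $z_j$, if there is one. We put $z_0=0$. The word $u$ is \emph{legal} if it is well formed, $x_m$ exists, and:
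\begin{itemize}
\item if $m=1$, then $x_m$ is a leaf, and if $m\geq2$, then $x_{m-1}$ exists and is a child of $x_m$;
\item if $\circ=\fm$, then $|x_m|=1$.
\end{itemize}
The \emph{type} $\tau$ of $u$ records $\circ$ and whether $m=1$. For each of the four types, legality says that $(z_{m-1},z_m)$ lies in a decidable set $U_\tau\subseteq\Nb^2$. For $m=1$, we let $U_\tau$ ignore the first coordinate. Let $e_\tau$ be the series of Lemma~\ref{lem:cert} for $U_\tau$. We use one alphabet $\Gamma$ for all four, giving value~1 to words with unused letters. Define
\[ f(u)=e_\tau\big(\langle(z_{m-1},z_m)\rangle\,\gamma\big) \]
if $u$ is well formed, and $f(u)=1$ otherwise. This is a series: a weighted automaton guesses the type and the last two blocks, and exactly one guess is correct. It has two properties.
\begin{enumerate}
\item[(F1)] If $u$ is not legal, then $f(u)\geq1$. If $u$ is legal, then $f(u)\geq2^{-2\last(x_m)-1}$.
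\item[(F2)] Let $u$ be legal, and let $z_m$ be the midpoint of its interval. If $m\geq2$, suppose also that $z_{m-1}$ is the midpoint of its interval and that $\last(x_{m-1})\geq\last(x_m)$. Then some choice of $\gamma$ gives $f(u)=2^{-\last(x_m)}$.
\end{enumerate}
For (F1), increasing $z_m$ by at most $2\last(x_m)+1$ gives a number without a label, which bounds the depth. For (F2), moving the pair by at most $\last(x_m)$ changes neither of the relevant labels, so the depth is at least $\last(x_m)$.

\paragraph*{The automaton $\Cc_T$}
In each round, the coin selects the \emph{audit} component or the \emph{play} component. The audit component is the $f$-gadget, and its firing leads to $\top$.

The play component has the states \textsf{wait}, \textsf{now}, and \textsf{earlier}, and starts in \textsf{wait}. On each letter, including $\#$, it dies with probability $1-\kappa$, in which case nothing more happens in the round. As long as it survives, it behaves as follows.
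\begin{itemize}
\item In \textsf{wait} on $\qm$, Eve has two moves: to stay, or to \emph{signal} by going to \textsf{now}. This is her only choice. In \textsf{wait} on $\fm$, she must signal.
\item In \textsf{now}, any further query leads to \textsf{earlier}.
\item On $\#$, the round is bad if the state is \textsf{now}, and absorbing if it is \textsf{earlier}.
\end{itemize}
Other letters leave the state unchanged. Since $f>0$, the automaton $\Cc_T$ is universal.

Fix a resolver and a history that ends at the start of a round, outside $\top$. Along the continuation in which the play component is selected and survives, the resolver determines the probability $\pi_j$ of signalling at the $j$-th query. This probability depends only on the letters up to that query. A well-formed round $u\#$ is then
\begin{equation}\label{eq:round}
\text{bad with probability } s(u)\,\pi_m,\qquad\text{absorbing with probability } s(u)\Big(f(u)+\sum_{j<m}\pi_j\Big).
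\end{equation}
Any round is bad with probability at most $s(u)$, and absorbing with probability at least $s(u)f(u)$.

\begin{lemma}\label{lem:eve}
If $T$ has an infinite branch, then $\Cc_T$ has an almost-sure resolver.
\end{lemma}
\begin{proof}
Let $g_1g_2\cdots$ be an infinite branch. Call a sequence $v$ \emph{good} if $v_i\geq g_i$ for all $i\leq|v|$. Good sequences belong to $T$, because $T$ is upward closed. A round has \emph{level} $k$ if it is legal, $x_m$ is good, and $|x_m|=k$.

For $n\geq1$, the \emph{$n$-rule} is to signal at the first query whose label has length at most $n$ and has a good parent. Put $\lambda_n=\min_{i\leq n}2^{-2g_i-1}$. Let $\alpha$ and $\beta$ be the probabilities that a round $u\#$ is absorbing and bad under the $n$-rule. We show:
\begin{enumerate}
\item[(a)] if the round has level $k<n$, then $\alpha\geq s(u)$ and $\beta=0$;
\item[(b)] if the round does not have level $n$, then $\alpha\geq\lambda_n\beta$.
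\end{enumerate}
In (a), the label $x_m$ is good and so is not a leaf. Hence $m\geq2$, and $x_{m-1}$ has length $k+1\leq n$ and a good parent. Eve therefore signals before the last query.

For (b), an illegal round has $\alpha\geq s(u)\geq\beta$ by (F1). So suppose that the round is legal and that $\beta>0$. Then Eve signals at the last query, so $x_m$ has length at most $n$ and a good parent. This holds for a forced signal too, since then $|x_m|=1$. By (a) and the hypothesis, $x_m$ is not good. Thus $\last(x_m)<g_{|x_m|}$, and (F1) gives $\alpha\geq\lambda_ns(u)\geq\lambda_n\beta$.

\emph{The resolver.} Eve privately draws independent numbers $R_n$, uniform in $\{1,\dots,2^n\}$. She starts with the $1$-rule. While she follows the $n$-rule, she adds up the scales of the rounds of level $n$. When this sum reaches $R_n$, she adopts the $(n+1)$-rule from the next round on.

Fix an input word. If it has finitely many rounds, every run accepts. Otherwise, the numbers $R_n$ determine the rule used in each round, and given these numbers the rounds are independent. By Observation~\ref{obs:rounds}, it suffices to show that, for almost every choice of the $R_n$, we have $\sum_t\beta_t<\infty$ or $\sum_t\alpha_t=\infty$.

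Suppose first that Eve keeps the $n$-rule for ever. Then the rounds of level $n$ have finite total scale, and all other rounds eventually satisfy $\alpha_t\geq\lambda_n\beta_t$. So $\sum_t\alpha_t<\infty$ implies $\sum_t\beta_t<\infty$.

It remains to treat the case in which she passes through all the rules. Let $Z_n\in[0,\infty]$ be the total scale of all rounds of level $n$ from the time she adopts the $n$-rule, with $Z_n=0$ if she never adopts it. This number is determined by the word and by $R_1,\dots,R_{n-1}$. Hence
\[ \Pr[R_n\leq Z_n<R_n+2]\leq2^{1-n}, \]
and almost surely only finitely many of these events occur. If Eve passes through all the rules, then $Z_n\geq R_n$ for all $n$, and so $Z_n\geq R_n+2$ for all large $n$. Scales are less than~1, so for each large $n$ the rounds of level $n$ that come after she has left the $n$-rule have total scale at least~1. By (a), $\sum_t\alpha_t=\infty$.
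\end{proof}

\begin{lemma}\label{lem:adam}
If $\sigma$ is an almost-sure resolver for $\Cc_T$, then $T$ has an infinite branch that is arithmetical in $\sigma$.
\end{lemma}
\begin{proof}
Fix a computable injection $\code\colon\Nb^*\to\Nb$ such that $\code(v)$ is at least $|v|$ and at least every entry of $v$. Put $h(v)=2\code(v)+5$ and $\varepsilon_v=2^{-h(v)}$. Since $|v|+2\leq2^{\code(v)+1}$, we have
\begin{equation}\label{eq:budget}
\sum_{v}(|v|+2)\,\varepsilon_v\leq\tfrac18.
\end{equation}

\emph{Adam's word.} We build a word round by round. We keep a real counter $k_v$ for each $v\in T$, initially $h(v)$. The counters define the \emph{current path} $y_0,y_1,\dots$, where $y_0$ is the empty sequence and $y_{i+1}$ is $y_i$ extended by $\lfloor k_{y_i}\rfloor$, as long as $y_i\in T$. If the current path is ever infinite, we have found a branch and we stop. Otherwise it ends in a leaf $y_d$.

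Consider the queries with labels $y_d,y_{d-1},\dots,y_1$, in this order. Each is announced by the midpoint of its interval, and only the last uses $\fm$. Let $\pi(y_i)$ be the probability of signalling at $y_i$, as in~\eqref{eq:round}, averaged over all histories on the word built so far. Histories that have reached $\top$ contribute $0$. The last signal is forced, so $\sum_i\pi(y_i)$ is the probability of not having reached $\top$. We check below that this is at least $3/4$. By~\eqref{eq:budget}, some $i$ then satisfies
\[ \pi(y_i)>\varepsilon_{y_{i-1}}. \]
Take the largest such $i$, and write $x=y_i$ and $v=y_{i-1}$. Let $u$ consist of the queries $y_d,\dots,y_i$, followed by the first word $\gamma$ in length-lexicographic order that gives $f(u)=2^{-\last(x)}$. Such a word exists by (F2), because $u$ is legal and, if $i<d$, we have $\last(y_{i+1})\geq h(x)\geq\last(x)$. We append the round $u\#$, say that it \emph{belongs} to $x$, and add $s(u)$ to $k_v$.

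\emph{Absorption is unlikely.} By~\eqref{eq:round} and the maximality of $i$, this round is absorbing with probability at most
\[ s(u)\Big(2^{-\last(x)}+\sum_{v'\text{ has prefix }x}\varepsilon_{v'}\Big). \]
The rounds that belong to $x=vb$ are appended while $b\leq k_v<b+1$, so their total scale is at most~2. There are none unless $b\geq h(v)$. Each $v'$ has $|v'|$ nonempty prefixes. So, over all rounds built so far, the probability of reaching $\top$ is at most
\[ 2\sum_v\sum_{b\geq h(v)}2^{-b}+2\sum_{v'}|v'|\,\varepsilon_{v'}=2\sum_v(|v|+2)\,\varepsilon_v\leq\tfrac14. \]
By induction, the construction can always continue. Assume from now on that it never stops, so that it produces an infinite word.

\emph{Every counter is bounded.} Suppose that $k_v$ is unbounded. Split the rounds that increase $k_v$ into infinitely many consecutive finite groups, each of total scale between 1 and~2. Let $Y$ be the number of bad rounds in one group. Each round $u\#$ of the group is bad with probability at least $s(u)\varepsilon_v$, so $\Eb[Y]\geq\varepsilon_v$. Given any past, it is bad with probability at most $s(u)$, so $\Eb[Y^2]\leq\Eb[Y]+2\cdot2\,\Eb[Y]=5\,\Eb[Y]$. By the Cauchy--Schwarz inequality,
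\[ \Pr[Y>0]\geq\frac{\Eb[Y]^2}{\Eb[Y^2]}\geq\frac{\varepsilon_v}{5}. \]
By Fatou's inequality, infinitely many rounds are bad with probability at least $\varepsilon_v/5$. This is impossible, since $\Cc_T$ is universal and $\sigma$ is almost-sure.

\emph{The branch.} Each $\lfloor k_v\rfloor$ is therefore eventually constant, and these final values define a limit path. Suppose that it is finite. Then it is the current path from some time on. From that time, only finitely many different rounds are appended, so their scales are bounded away from~0. Each of them increases one of the finitely many counters on the path, so one of these counters is unbounded, a contradiction. The limit path is thus an infinite branch of $T$.

The construction only needs to compare reals computable from $\sigma$ with rationals, and to test whether the current path is finite. It is therefore arithmetical in $\sigma$, and so is the branch that it yields in either case.
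\end{proof}

Lemmas~\ref{lem:eve} and~\ref{lem:adam} show that $\Cc_T$ is GR exactly when $T$ has an infinite branch. With Lemma~\ref{lem:chance}, this proves the lower bound in Theorem~\ref{thm:general}(1). Taking a tree with an infinite branch but no hyperarithmetical one proves Theorem~\ref{thm:hyp}.

\subsection{Parity automata}\label{sec:parity}

For the upper bound, we use Observation~\ref{obs:product} and ask whether a parity automaton $\Bc$ has a winning resolver. Let $W$ be the set of states from which there is one. After any finite run of positive probability, the continuation of a winning resolver is again winning. In particular, a winning resolver stays in $W$.

\paragraph*{Monitors}
A \emph{monitor} is a pair $(c,t)$ with $c$ odd and $t\in\Nb$. It attaches a \emph{flag} in $\{0,1,\bot\}$ to each finite run. The flag is $0$ during the first $t$ transitions. After that, a priority greater than $c$ sets it to $\bot$ for ever, and the priority $c$ changes $0$ into $1$.

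A \emph{schedule} is a set of nonempty finite words. Whenever the input read so far is in the schedule, the monitor is \emph{reset} after the transition: a flag $1$ is changed to $0$. Note that resets depend on the input alone, and not on the run. Given a resolver and a schedule, the \emph{load} at a finite word $u$ is the probability that the flag is $1$ after reading $u$ and after any reset at $u$.

A resolver is \emph{$(K,\theta)$-bounded} for a monitor if there is a schedule with at most $K$ resets along each infinite word, under which every load is at most $\theta$.

\begin{theorem}\label{thm:compact}
A parity automaton has a winning resolver if and only if there are a resolver $\sigma$ and numbers $K_{c,t,N}\in\Nb$ such that $\sigma$ is $(K_{c,t,N},1/N)$-bounded for $(c,t)$, for all monitors $(c,t)$ and all $N\geq1$. Every such $\sigma$ is winning.
\end{theorem}

A given winning resolver need not satisfy such bounds, since it may need arbitrarily many resets on different words. The next lemma changes the resolver so as to bound one more monitor, at a small cost for those that are already bounded.

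\begin{lemma}\label{lem:step}
Fix $n$ monitors, and positive reals $\theta_1,\dots,\theta_n$ and $\eta$. Let $\sigma$ be a winning resolver that is $(K_i,\theta_i)$-bounded for the $i$-th monitor, for each $i<n$. Then there are a number $K_n$ and a winning resolver that is $(K_i,\theta_i+\eta)$-bounded for the $i$-th monitor, for each $i\leq n$.
\end{lemma}
\begin{proof}
Fix schedules for $\sigma$ that witness the first $n-1$ bounds. Reset the $n$-th monitor exactly when its load would otherwise exceed $\theta_n$. This monitor is reset finitely often along each word. Otherwise, by Fatou's inequality, with probability at least $\theta_n$ its flag would be $1$ just before infinitely many resets, and all such runs are rejecting.

For a finite word $u$, let $\mathsf{Next}(u)$ be the set of proper extensions $u'$ of $u$ such that the $n$-th monitor is reset at $u'$, but at no word strictly between $u$ and $u'$. We have just shown that the relation $u'\in\mathsf{Next}(u)$ is well founded.

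\emph{Configurations and plans.} The \emph{configuration} of $u$ is a pair $(x,d)$. Here $x$ is the distribution on $W\times\{0,1,\bot\}^n$ of the state and the flags under $\sigma$, after $u$ and any resets at $u$. The component $d$ records the numbers of resets so far of the first $n-1$ monitors. It also records $|u|$, capped at the largest starting time $t$ of the $n$ monitors. So $d$ takes finitely many values.

A \emph{plan} consists of $n$ schedules for the remaining input and, for each pair in $W\times\{0,1,\bot\}^n$, a winning resolver from the state of that pair. It is a \emph{$(K,\varepsilon)$-plan for $(x,d)$} if the following hold along every word, when the starting pair is drawn from $x$ and the time is the one recorded in $d$.
\begin{itemize}
\item For $i<n$, the $i$-th monitor is reset at most $K_i$ times, counting the resets recorded in $d$.
\item The $n$-th monitor is reset at most $K$ more times.
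\item For $i\leq n$, every load of the $i$-th monitor is at most $\theta_i+\varepsilon$.
\end{itemize}
For a fixed plan and a fixed $d$, each load is a linear function of $x$ with coefficients in $[0,1]$. Hence
\begin{equation}\label{eq:lipschitz}
\text{a $(K,\varepsilon)$-plan for $(x,d)$ is a $(K,\varepsilon+\|x-x'\|_1)$-plan for $(x',d)$.}
\end{equation}

\begin{claim}
For every $u$ and every $\varepsilon>0$, the configuration of $u$ has a $(K,\varepsilon)$-plan for some $K\in\Nb$.
\end{claim}

We use well-founded induction, and assume the claim for all words in $\mathsf{Next}(u)$. The distributions $x$ lie in a finite-dimensional simplex. So there are finitely many words $u_1,\dots,u_p\in\mathsf{Next}(u)$ such that every $u'\in\mathsf{Next}(u)$ has the same $d$ as some $u_j$, and has a distribution within $\varepsilon/2$ of that of $u_j$. By induction, the configurations of $u_1,\dots,u_p$ have $(K,\varepsilon/2)$-plans, and we can take one $K$ for all of them. By~\eqref{eq:lipschitz}, the configuration of every $u'\in\mathsf{Next}(u)$ has a $(K,\varepsilon)$-plan, with this same $K$.

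We now define a plan for the configuration $(x,d)$ of $u$. From a pair that has probability $0$ under $x$, use any winning resolver. From any other pair, privately draw a run of $\sigma$ on $u$, conditioned on ending in that pair, and continue $\sigma$ from this run. Use the schedules of $\sigma$. As long as we do this, the distribution of the state and the flags is the same as under $\sigma$. If the input reaches a word $u'\in\mathsf{Next}(u)$, perform the resets at $u'$ and switch to the $(K,\varepsilon)$-plan for $u'$, using the current state and flags.

On any given input, each of these resolvers either follows a winning resolver for ever, or switches once, in a state of $W$, to a winning resolver. It is therefore winning. We have built a $(K+1,\varepsilon)$-plan, which proves the claim.

The lemma is the claim for the empty word and $\varepsilon=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
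Suppose that $\sigma$ satisfies all the bounds, and fix a word, a monitor $(c,t)$, and $N$. Consider the runs that see $c$ infinitely often and no larger priority after time $t$. There is a last reset, so each of these runs eventually has flag $1$ for ever. Their probability is thus at most $1/N$. As $N$ is arbitrary, it is $0$. Every rejecting run is of this kind for some $(c,t)$, so $\sigma$ is winning.

Conversely, suppose that there is a winning resolver. Enumerate the triples $(c,t,N)$, and let $N_i$ be the last component of the $i$-th triple. We construct numbers $K_1,K_2,\dots$ and winning resolvers $\sigma_1,\sigma_2,\dots$ such that, for each $i\leq n$, the resolver $\sigma_n$ is $(K_i,\theta)$-bounded for the $i$-th monitor with some $\theta<1/N_i$. To get $\sigma_n$, apply Lemma~\ref{lem:step} to $\sigma_{n-1}$, with $\theta_n=1/(2N_n)$ and with $\eta$ small enough to keep all $n$ inequalities strict.

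A resolver together with a sequence of schedules is a point in a countable product of simplices and two-element sets, which is compact. The requirement that the $i$-th schedule witness the bound $(K_i,1/N_i)$ is closed, because each load is a polynomial in finitely many coordinates. Any finitely many of these requirements are met by some $\sigma_n$. Hence some point meets all of them.
\end{proof}

The criterion in Theorem~\ref{thm:compact} asks for a resolver, schedules, and numbers that satisfy a condition on finite words only. This condition is arithmetical, so the existence of a winning resolver is in $\Sigma^1_1$. This completes the proof of Theorem~\ref{thm:general}(1).

\subsection{B\"uchi automata}

For B\"uchi automata, a single monitor is enough.

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
Hardness follows from the promise in Theorem~\ref{thm:finite}. For the upper bound, let $\Ac$ be a B\"uchi automaton. If it has an almost-sure resolver, then $w\in\Lc(\Ac)$ exactly when, for all $n$ and $k$, there is a $t$ such that priority~2 occurs between times $n$ and $t$ with probability greater than $1-1/k$. So $\Lc(\Ac)$ is a $G_\delta$ set. By Landweber's theorem~\cite{Lan69}, it is decidable whether an $\omega$-regular language is $G_\delta$, and if so, one can construct a deterministic B\"uchi automaton for it. We may thus assume that we have such an automaton $\Dc$ for $\Lc(\Ac)$.

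Let $\Bc$ be the product of $\Ac$ and $\Dc$. A transition has priority~2 if it is accepting in $\Ac$, priority~1 if it is accepting in $\Dc$ only, and priority~0 otherwise. The almost-sure resolvers of $\Ac$ are the winning resolvers of $\Bc$. We claim that one exists if and only if there are a set $S$ of states of $\Bc$, containing the initial state, and a number $K\geq1$ such that:
\begin{itemize}
\item[$(*)$] from each state of $S$, some resolver stays in $S$ and sees priority~2 with probability at least $1/2$ on every finite word on which the $\Dc$-component takes $K$ accepting transitions.
\end{itemize}
Given $(*)$, Eve restarts these resolvers from her current state after every $K$ accepting transitions of $\Dc$. If $\Dc$ accepts, there are infinitely many phases, and each sees priority~2 with conditional probability at least $1/2$. So she wins almost surely.

Conversely, take $S=W$. By Theorem~\ref{thm:compact}, for some $K$, each state of $W$ has a winning resolver that is $(K-1,1/2)$-bounded for the monitor $(1,0)$. Among any $K$ accepting transitions of $\Dc$, one is not followed by a reset. Just after it, every run that has not seen priority~2 has flag~1. These runs have probability at most $1/2$, which gives $(*)$.

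For fixed $S$ and $K$, compactness shows that $(*)$ holds if and only if it can be met on words of length at most $\ell$, for every $\ell$. Each of these tests is decidable by Tarski's theorem. So the problem is in $\Sigma^0_2$.
\end{proof}

\section{Discussion}

We have classified resolvability for B\"uchi, coB\"uchi, and parity automata, with no memory, finite memory, and unbounded memory. We close by comparing our results with some neighbouring ones.

Paul et al.~\cite{PPSTTY25} prove that it is undecidable whether a memoryless resolver can meet a given threshold $\lambda\in(0,1)$. They force the resolver's probabilities by making the threshold tight. Our lower bounds need no threshold and apply to all resolvers, since Lemma~\ref{lem:chance} leaves Eve nothing to gain by biasing the simulated coins. Fijalkow, Gimbert, Horn, and Oualhadj~\cite{FGHO14} prove undecidability for probabilistic automata whose probabilities are left unspecified. Their question concerns the value~1 problem, and does not involve memory.

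Almost-sure winning for coB\"uchi objectives was known to be undecidable for a blind player who faces chance alone~\cite{BGB12}. In Theorem~\ref{thm:general}, the player who must win sees everything, and the game has no chance moves. For B\"uchi \emph{objectives}, almost-sure winning is decidable even with partial observation on both sides~\cite{BGG17}. This does not conflict with our results on B\"uchi \emph{automata}, where Eve has to accept only the words in the language.

Every SR coB\"uchi automaton can be converted in polynomial time into an equivalent HD automaton with no more states~\cite{HPT25}. So the succinctness of this undecidable class is already available in a decidable one. We do not know whether the same is true for other acceptance conditions.

\begin{question}
Is there a decidable class of SR B\"uchi automata that contains, for each SR B\"uchi automaton, an equivalent automaton of polynomial size?
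\end{question}

Theorem~\ref{thm:hyp} separates GR from SR for coB\"uchi automata. For B\"uchi automata, the two problems have the same complexity, and our proofs do not separate the classes.

\begin{question}
Is every GR B\"uchi automaton SR? Does it at least have a computable almost-sure resolver?
\end{question}

\appendix

\section{Appendix for Section~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
The relation $\depth_U(z)\geq r$ is c.e., since it says that finitely many points belong to $U$.

\emph{The program.} Consider a program with counters $z_1,\dots,z_k,r$ and some scratch counters. Its instructions are $x:=0$, $x:=y$, $x:=x+1$, $x:=x-1$ (allowed only if $x\neq0$), and the tests $x=0$ and $x\neq0$. It repeats \emph{passes}. A pass increments $r$, overwrites all scratch counters, and runs on scratch copies a semi-decision procedure for $\depth_U(z)\geq r$. The pass ends if this procedure accepts. No other instruction changes $r$, and none changes $z$.

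\emph{Traces.} A \emph{trace} is a word $C_0\,\iota_1\,C_1\cdots\iota_n\,C_n$ with $n\geq0$. Here $C_0=\langle z\rangle$ represents the valuation in which $r$ and the scratch counters are $0$. Each later $C_j$ lists the values of all counters in unary, with one letter of $\Gamma$ per counter. The $\iota_j\in\Gamma$ are instructions that follow the control graph and form some number $m\geq0$ of complete passes. We require the test or guard of $\iota_j$ to hold in $C_{j-1}$, but put no other constraint on the values. Traces form a regular language.

Let $\delta_{j,x}$ be the value of $x$ in $C_j$ minus the value that $\iota_j$ prescribes from $C_{j-1}$. Put $\chi(\delta)=(4^{\delta}+4^{-\delta})/2$. Then $\chi(0)=1$ and $\chi(\delta)\geq2^{|\delta|}$ for all $\delta\in\Zb$. Define
\[ e=2^{-m}\prod_{j,x}\chi(\delta_{j,x}) \]
on traces, and $e=1$ on all other words.

\emph{The function $e$ is a series.} Fix a counter $x$ and a parity of $j$. The corresponding factors $\chi(\delta_{j,x})$ depend on disjoint factors $C_{j-1}\iota_jC_j$ of the word. Each $\delta_{j,x}$ is the value of $x$ in $C_j$, minus the value of at most one counter $y$ in $C_{j-1}$, minus a constant; $y$ and the constant are determined by $\iota_j$. Before $C_{j-1}$, a weighted automaton guesses $\iota_j$, or that the word ends there. If it guesses an instruction, it also picks a sign, with weight $1/2$. It multiplies by $4^{\mp1}$ for each letter of $y$ in $C_{j-1}$, by $4^{\pm1}$ for each letter of $x$ in $C_j$, and by the power of $4$ given by the constant. The two signs add up to $\chi(\delta_{j,x})$. On traces, $e$ is the pointwise product of these finitely many series and the series $2^{-m}$.

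\emph{The bounds.} For item~2, take the correct trace with $r$ passes. For item~1, words that are not traces have value~1, so consider a trace with $m$ passes. Let $E=\sum_{j,x}|\delta_{j,x}|$, so that $e\geq2^{E-m}$. Let $i$ be the last pass in which all $\delta_{j,x}$ vanish, or $i=0$ if there is none. The later passes contribute at least $m-i$ to $E$.

Let $z'$ and $r'$ be the values of $z$ and $r$ after pass $i$. We have $r'\leq\depth_U(z')$, because pass $i$ is a correct execution, or because $i=0$ and $r'=0$. The first $i$ passes contribute at least $\|z'-z\|_1+|i-r'|$ to $E$. Depth is $1$-Lipschitz, so
\[ i\leq r'+|i-r'|\leq\depth_U(z)+\|z'-z\|_1+|i-r'|. \]
Adding $m-i$ to both sides gives $m\leq\depth_U(z)+E$, and hence $e\geq2^{-\depth_U(z)}$.
\end{proof}

\section{Appendix for Section~\ref{sec:finite}}\label{app:finite}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
Suppose that there are $\varepsilon$-traps for all $\varepsilon>0$. There are finitely many pairs $(c,S)$, so one pair has a $2^{-j}$-trap $(c,S,u_j)$ for every $j\geq1$. Let $u_0$ reach $S$ with positive probability. Since $\prod_{j\geq1}(1-2^{-j})>0$, the word $u_0u_1u_2\cdots$ is rejected with positive probability.

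Conversely, suppose that $w$ is rejected with positive probability, and let $X_t$ be the state at time $t$. Then there is an odd $c$ for which one of the following events $E_t$ has positive probability: from time $t$ on, $c$ occurs infinitely often and no larger priority occurs. Let $h_t(q)$ be the probability of $E_t$ for the run that starts in $q$ at time $t$. Choose an infinite set $J\subseteq\Nb$ along which the vectors $h_t$ converge to some $h$, and let $S=\{q : h(q)=1\}$.

Start a run in any state at any time $t_0$. On $E_{t_0}$, the conditional probability of $E_{t_0}$ given the run up to time $t\geq t_0$ is $h_t(X_t)$. By L\'evy's law, this tends to $1$ almost surely on $E_{t_0}$. So, almost surely on $E_{t_0}$, we have $X_t\in S$ for all large $t\in J$. In particular, $S$ is nonempty.

Given $\varepsilon>0$, choose $t_0\in J$ with $h_{t_0}(q)>1-\varepsilon$ for all $q\in S$. On $E_{t_0}$, the largest priority between times $t_0$ and $t$ is $c$ for all large $t$. So for large $t\in J$, the factor of $w$ between these times forms an $\varepsilon$-trap with $c$ and $S$.
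\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
We saw in Section~\ref{sec:finite} that the memoryless almost-sure resolvers of each shape form a set $\bigcup_N\bigcap_\ell Y_{N,\ell}$. The $Y_{N,\ell}$ are compact and decrease with $\ell$, so projecting to the probability of $H$ commutes with the intersection. Each $Y_{N,\ell}$ projects to a computable finite union of closed intervals with algebraic endpoints. Hence $F(\Ac,H)$ is an effective $F_\sigma$ set.

Conversely, let $F=[0,1]\setminus\bigcap_rO_r$. We may assume that $O_0\supseteq O_1\supseteq\cdots$. For $z=(a,a',b,b',r)\in\Nb^5$, put
\[ I(z)=\{x\in[0,1] : (1+x)^a\leq2^b\text{ and }(2-x)^{a'}\leq2^{b'}\}. \]
This set is empty or a closed interval with algebraic endpoints. By compactness, $U=\{z : I(z)\subseteq O_r\}$ is c.e. Let $e$ be its series from Lemma~\ref{lem:cert}.

\emph{A series with one parameter.} Add the letters $\qm$, $\diamond_0$, $\diamond_1$, and $\diamond_2$. We build a weighted automaton with a parameter $p\in[0,1]$. On a word
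\[ u=\diamond_0\,(\qm1)^a\,\diamond_1\,(\qm2)^{a'}\,\diamond_2\,3^b\,4^{b'}\,5^r\,\gamma,\qquad\gamma\in\Gamma^*, \]
its value is
\[ f_p(u)=e(\langle z\rangle\gamma)+2^{-r}+(1+p)^a2^{-b}+(2-p)^{a'}2^{-b'}. \]
On all other words, its value is at least~1. The first two terms, and the value~1 on the other words, come from a component without $p$.

For the last two terms, we route all uses of $p$ through one state, in the spirit of~\cite{FGO11}. From a state $t$, the letter $\qm$ leads to $t_1$ with weight $p$ and to $t_2$ with weight $1-p$. From $t_i$, a letter $j\in\{1,2\}$ leads back to $t$, with weight $2$ if $i=j$ and weight $1$ otherwise. So $\qm1$ contributes the factor $1+p$, and $\qm2$ contributes $2-p$. One path enters $t$ on $\diamond_0$. Another waits and enters $t$ on $\diamond_1$. From $t$, the letter $\diamond_1$ leads to a final state whose loops have weight $1/2$ on the letter $3$ and weight $1$ on other letters. The letter $\diamond_2$ leads to a similar state for the letter $4$.

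In the gadget for this automaton, give Eve two moves from $t$ on $\qm$: the $i$-th goes to $t_i$ with probability $\kappa$ and dies otherwise. Build $\Bc_f$ and $\Cc_f$ from this gadget. Each contains one copy of $t$, and Eve has no other choice. If she takes the first move with probability $p$, then the gadget fires with probability $\kappa^{|u|+1}f_p(u)$. By the proof of Lemma~\ref{lem:inf}, this resolver is almost-sure if and only if $\inf_uf_p(u)>0$. Apply Lemma~\ref{lem:chance}, and let $H$ consist of the transitions that represent the first move. Both translations in that lemma preserve the probability of this move. It remains to show that $\inf_uf_p(u)=0$ if and only if $p\in\bigcap_rO_r$.

\emph{If the infimum is $0$.} Given $n$, take $u$ with $f_p(u)<2^{-n}$. Then $u$ has the displayed form, and all four terms are less than $2^{-n}$. The first term gives $z\in U$, the second gives $r>n$, and the last two give $p\in I(z)$. So $p\in O_r\subseteq O_n$.

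\emph{If $p$ lies in every $O_r$.} Fix $n$. Choose positive integers with $b/a>\log_2(1+p)$ and $b'/a'>\log_2(2-p)$. We take these ratios so close to their bounds that the interval $[\,2-2^{b'/a'},\,2^{b/a}-1\,]$, which contains $p$, lies in the open set $O_{2n}$. Put $z_N=(Na,Na',Nb,Nb',n)$. For large $N$, every $z'$ within distance $n$ of $z_N$ has $I(z')\subseteq O_{2n}$ and has last coordinate at most $2n$, so $z'\in U$. Thus $\depth_U(z_N)\geq n$, and a suitable $\gamma$ makes the first term equal to $2^{-n}$. The second term is $2^{-n}$, and the last two tend to $0$ as $N$ grows. Hence $\inf_uf_p(u)\leq2^{1-n}$ for every $n$.
\end{proof}

\end{document}
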